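\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}

\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Map}{\mathrm{Map}_c}
\newcommand{\Spt}{\mathrm{Spt}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\zig}{\addtocounter{Lem}{1}\tag{\theLem}}

\begin{document}

\title[The Davis--Lawson spectral sequence]{The Davis--Lawson descent
spectral sequence by reduction to coinduced spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55P42, 55T15, 55Q51}

\begin{abstract}
Fix a prime $p$ and a height $n \geq 1$. Davis and Lawson showed that the
homotopy of any $K(n)$-local spectrum is the abutment of a descent spectral
sequence that starts from the continuous cohomology of a discrete module over
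the extended Morava stabilizer group. We give a short direct proof. For spectra
of the form $E_n \wedge Z$ the module is coinduced, so the spectral sequence
collapses, and a thick subcategory argument gives the general case. The theorem
of Davis and Torii, on which the original proof rests, comes out as a
by-product. We also show that the spectral sequence converges strongly.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and an integer $n \geq 1$. We write $K(n)$ for Morava
$K$-theory, $E_n$ for the Lubin--Tate spectrum of the Honda formal group over
$\mathbb{F}_{p^n}$, and
\[G_n = S_n \rtimes \mathrm{Gal}(\mathbb{F}_{p^n}/\mathbb{F}_p)\]
for the extended Morava stabilizer group, which acts on $E_n$ by ring maps.

Building on the work of Devinatz and Hopkins \cite{DH}, Davis \cite{Davis} made
the Morava module $L_{K(n)}(E_n \wedge X)$ of a spectrum $X$ into a continuous
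$G_n$-spectrum. Its homotopy fixed points for the open normal subgroups
assemble into a discrete $G_n$-spectrum
\[\C(X) = \colim_{N \vartriangleleft_o G_n} (L_{K(n)}(E_n \wedge X))^{hN},\]
whose definition is recalled in Section \ref{sec:proof}. Our purpose is to give
a simpler proof of the main theorem of \cite{DL}.

\begin{Thm}[Davis--Lawson]\label{main}
For every spectrum $X$, the continuous cohomology of the discrete
$G_n$-modules $\pi_t(\C(X))$ is the $E_2$-term of a conditionally convergent
descent spectral sequence
\[E_2^{s,t} = H^s_c\Bigl(G_n; \pi_t\Bigl(\,\colim_{N \vartriangleleft_o G_n}
(L_{K(n)}(E_n \wedge X))^{hN}\Bigr)\Bigr) \Longrightarrow
\pi_{t-s}(L_{K(n)}(X)).\]
\end{Thm}

We obtain the same spectral sequence as \cite{DL}, namely the descent spectral
sequence of $\C(X)$. The argument that identifies its abutment gives, at the
same time, the equivalences
\begin{equation}\label{equivs}\zig
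L_{K(n)}(X) \simeq (L_{K(n)}(E_n \wedge X))^{hG_n} \simeq \C(X)^{hG_n}
\end{equation}
of \cite[Theorem 1.1]{DT} and \cite[Theorem 3.4]{DL}.

The proof in \cite{DL} combines three results:
\begin{itemize}
\item[(a)] the first equivalence in (\ref{equivs}), which Davis and Torii
\cite{DT} prove by identifying the $K(n)$-local $E_n$-Adams resolution through
the Galois theory of \cite{Rognes, BD}, and then applying the convergence
results of \cite[Appendix A]{DH};
\item[(b)] the second equivalence in (\ref{equivs}), obtained from homotopy
limits formed inside the category of discrete $G_n$-spectra; and
\item[(c)] the descent theorem \cite[Theorem 7.9]{Davis} for profinite groups
of finite virtual cohomological dimension, together with the fact that $G_n$ is
such a group.
\end{itemize}

We use none of these. Instead we observe that, when $X = E_n \wedge Z$, the
spectrum $\C(X)$ is the coinduced spectrum $\Map(G_n, L_{K(n)}(X))$. In this
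case Theorem \ref{main} reduces to the acyclicity of coinduced modules. All the
constructions are exact in $X$, so the Hopkins--Ravenel theorem carries the
conclusion over to every spectrum.

Beyond the facts that go into the definition of $\C(X)$, the chromatic input is
thus two classical theorems: Morava's calculation of the cooperations of $E_n$,
and the Hopkins--Ravenel theorem. They are stated below as Theorems
\ref{morava} and \ref{HR}. Neither concerns homotopy fixed points, and both are
already used in \cite{DH}, so they are also prerequisites for the earlier proof
and for the construction of $\C(X)$. (The cohomological finiteness of the
stabilizer group plays a part in the proof of the Hopkins--Ravenel theorem, but
we make no further appeal to it.)

The same reduction improves the convergence statement in Theorem \ref{main}.

\begin{Thm}\label{strong}
There is an integer $d \geq 1$, depending only on $n$ and $p$, such that for
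every $X$ the spectral sequence of Theorem \ref{main} has $E_{d+1}^{s,t} = 0$
whenever $s \geq d$. The spectral sequence is strongly convergent.
\end{Thm}

The technique of checking a statement on the spectra $E_n \wedge Z$ is not new.
It goes back to Bousfield's notion of nilpotence \cite{Bousfield} and to
Hopkins and Ravenel, and we use it in the manner of Mathew and Meier
\cite[Section 4]{MM} and Mathew \cite[Section 2]{Mathew}. Mor \cite{Mor} and Li
and Zhang \cite{LZ} have applied the same nilpotence to profinite descent for
$E_n$ and its Picard spectrum. The coinduced form of the Morava module of
$E_n \wedge Z$ is also familiar (compare \cite[Section 2]{GHMR}), and the
treatment of vanishing lines as a thick condition comes from \cite{HPS}. Our
contribution is to apply these ideas directly to the functor $\C$, where a
single calculation replaces (a), (b) and (c). We do not revisit the separate
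result \cite[Theorem 1.3]{DL}, which compares the spectral sequence with an
Adams spectral sequence for special $X$.

Section \ref{sec:coinduced} recalls the definitions and treats coinduced
spectra for an arbitrary profinite group. Theorem \ref{main} and
(\ref{equivs}) are proved in Section \ref{sec:proof}. Section \ref{sec:strong},
on which they do not depend, proves Theorem \ref{strong}.

As for conventions, a spectrum is a symmetric spectrum of simplicial sets, as
in \cite{BD, DT}, and $\pi_\ast$ denotes true homotopy groups. The
Bousfield--Friedlander setting of \cite{Davis, DL} is Quillen equivalent to
this one \cite[Section 2.3]{BD}. We call a functor \emph{exact} if it preserves
weak equivalences and homotopy cofiber sequences, and we call a map a
\emph{$K(n)$-localization} if it is a $K(n)$-equivalence with $K(n)$-local
target.

\section{Computing homotopy fixed points for a tower of coinduced
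$G$-spectra}\label{sec:coinduced}

In this section $G$ is a profinite group and $N$ ranges over its open normal
subgroups. The category $\Spt_G$ of discrete $G$-spectra is a stable model
category whose cofibrations and weak equivalences are detected in the category
$\Spt$ of spectra \cite[Theorem 2.3.2]{BD}. Let $A \to A_f$ and $Y \to Y_{fG}$
be functorial fibrant replacements in $\Spt$ and $\Spt_G$. By definition,
$Y^{hG} = (Y_{fG})^G$.

The forgetful functor $\Spt_G \to \Spt$ has a right adjoint, the
\emph{coinduction}
\[\Map(G, A) = \colim_N \textstyle\prod_{G/N} A, \qquad
(g \cdot f)(h) = f(hg).\]
The adjoint of a map of spectra $\alpha \colon Y \to A$ is
$y \mapsto (g \mapsto \alpha(gy))$, and we have
$\pi_\ast(\Map(G,A)) \cong \Map(G, \pi_\ast(A))$ \cite[Section 2.4]{BD}.

Coinduction, restriction $\Spt_G \to \Spt_N$, and
$(-)^N \colon \Spt_N \to \Spt$ are right Quillen functors, because on
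underlying spectra each of their left adjoints is the identity or a finite
wedge of copies of it. In particular, $(Y_{fG})^N$ is a model for $Y^{hN}$ with
an action of $G/N$, and $Y_{fG} = \colim_N (Y_{fG})^N$ is a fibrant spectrum
whose homotopy groups are discrete $G$-modules.

Let $\Map(G^\bullet, Y_{fG})$ be the cosimplicial spectrum of continuous
cochains, and put
\[\HH(Y) = \holim_\Delta \Map(G^\bullet, Y_{fG}).\]
Applying $\pi_t$ to this cosimplicial spectrum gives the continuous cochains of
$G$ with values in $\pi_t(Y)$. Its homotopy spectral sequence, which like that
of any cosimplicial spectrum is conditionally convergent, therefore reads
\begin{equation}\label{dss}\zig
E_2^{s,t} = H^s_c(G; \pi_t(Y)) \Longrightarrow \pi_{t-s}(\HH(Y)).
\end{equation}
This is the \emph{descent spectral sequence} of $Y$, as constructed in
\cite[Section 7]{Davis}. The inclusion of the fixed points in the $0$-cochains
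is a coaugmentation, so there are natural maps $Y^G \to Y^{hG} \to \HH(Y)$.

The following construction is the one used in \cite[Section 2]{DL}.

\begin{Def}\label{def:C}
For a tower $\{Y_i\}$ in $\Spt_G$, set
\[\C\{Y_i\} = \colim_N \holim_i \, ((Y_i)_{fG})^N.\]
This is the union of the $N$-fixed points of the $G$-spectrum
$\holim_i (Y_i)_{fG}$. Hence it is a discrete $G$-spectrum, and
$(\C\{Y_i\})^G = \holim_i (Y_i)^{hG}$. We let $\Phi\{Y_i\}$ stand for any one
of the last three terms in the sequence of natural maps
\[\holim_i \, (Y_i)^G \longrightarrow (\C\{Y_i\})^G \longrightarrow
(\C\{Y_i\})^{hG} \longrightarrow \HH(\C\{Y_i\}).\]
\end{Def}

Only the last choice of $\Phi$ is needed for Theorem \ref{main}; the other two
will give (\ref{equivs}). The functor $\C$ and all three functors $\Phi$ are
exact, where weak equivalences and cofiber sequences of towers are taken
levelwise. Indeed, they are built from derived right Quillen functors between
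stable model categories, homotopy limits, and filtered colimits.

\begin{Lem}\label{coinduced}
Let $\{A_i\}$ be a tower of fibrant spectra, and set $A = \holim_i A_i$ and
$Y_i = \Map(G, A_i)$. Then $\C\{Y_i\} \simeq \Map(G,A)$ in $\Spt_G$, and for
each choice of $\Phi$ the map $A = \holim_i (Y_i)^G \to \Phi\{Y_i\}$ is a weak
equivalence.
\end{Lem}

\begin{proof}
Each $Y_i$ is fibrant in $\Spt_G$ and $(Y_i)^N = \prod_{G/N} A_i$, so for
every $N$ the map
\[\textstyle\prod_{G/N} A \cong \displaystyle\holim_i \, (Y_i)^N
\longrightarrow \holim_i \, ((Y_i)_{fG})^N\]
is a weak equivalence. The case $N = G$ settles the first choice of $\Phi$. The
colimit over $N$ is a weak equivalence $Y \to \C\{Y_i\}$ in $\Spt_G$, where
$Y = \Map(G,A)$.

It remains to see that the maps from $A = Y^G$ to $Y^{hG}$ and to $\HH(Y)$ are
weak equivalences. The former is one because $Y$ is fibrant. For the latter,
the coinduced module $\pi_t(Y) = \Map(G, \pi_t(A))$ has $H^0_c = \pi_t(A)$ and
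no higher cohomology. Thus (\ref{dss}) is concentrated on the line $s = 0$, and
$\pi_t(A) \to \pi_t(\HH(Y))$ is an isomorphism.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec:proof}

From now on $G = G_n$ and $E = E_n$, and $L_n$ is localization with respect to
$E$.

We first recall the definition of $\C(X)$. Let $F = \colim_N E^{dhN}$ be the
discrete $G$-spectrum formed from the ring spectra of Devinatz and Hopkins
(\cite[Theorem 1]{DH}, \cite[Definition 2.3]{Davis}). By construction, the unit
of the ring spectrum $E$ factors through $G$-equivariant maps
$S^0 \to F \to E$. Let $\{M_i\}$ be a tower of generalized Moore spectra of
type $n$, with compatible maps $S^0 \to M_i$, as in
\cite[Proposition 4.22]{HS}. After functorial replacement under $S^0$, we may
assume that $F$ and the $M_i$ are cofibrant, so that smashing with them is
exact. These spectra have the following properties:
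\begin{itemize}
\item[(i)] each map $F \wedge M_i \to E \wedge M_i$ is a weak equivalence
\cite[Corollary 6.5]{Davis};
\item[(ii)] if $X$ is $E$-local, then $X \to \holim_i (M_i \wedge X)_f$ is a
$K(n)$-localization \cite[Proposition 7.10]{HS}.
\end{itemize}
Together they identify $L_{K(n)}(E \wedge X)$ with
$\holim_i (F \wedge M_i \wedge X)_{fG}$, where $G$ acts only on $F$. This is
how the continuous action is defined, and its homotopy fixed points are
\[(L_{K(n)}(E \wedge X))^{hN} = \holim_i \, ((F \wedge M_i \wedge X)_{fG})^N\]
(see \cite[Definition 9.2]{Davis} and \cite[Remark 2.4]{DL}). So the spectrum
in Theorem \ref{main} is
\[\C(X) = \C\{F \wedge M_i \wedge X\}.\]

Here are the two classical results that we need. The smash products in their
statements are derived.

\begin{Thm}[Morava]\label{morava}
Let $G$ act on the first factor of $E \wedge M_i \wedge E$, and let
$\mu \colon E \wedge M_i \wedge E \to M_i \wedge E$ multiply the two copies of
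$E$. Then $y \mapsto (g \mapsto \mu_\ast(gy))$ is an isomorphism
\[\pi_\ast(E \wedge M_i \wedge E) \xrightarrow{\,\cong\,}
\Map(G, \pi_\ast(M_i \wedge E)).\]
\end{Thm}

A proof is given in \cite[Theorem 12 and Lemma 14]{Strickland}. To obtain the
form above, apply that lemma with $k = 1$ to the suspensions of the dual of
$M_i$, and note that $L_{K(n)}(E \wedge E) \wedge M_i \simeq
E \wedge E \wedge M_i$ by \cite[Lemma 7.2]{HS}.

\begin{Thm}[Hopkins--Ravenel]\label{HR}
The spectrum $L_n S^0$ belongs to the thick subcategory generated by the
spectra $E \wedge Z$, where $Z$ ranges over all spectra.
\end{Thm}

See \cite[Chapter 8]{Ravenel}, and \cite[Section 4]{MM} for this formulation.

Our one calculation is the following. Suppose that $X = E \wedge Z$ with $Z$
cofibrant. The map $F \to E$ and the action of $E$ on $X$ give maps of spectra
\[F \wedge M_i \wedge X \longrightarrow M_i \wedge X \longrightarrow
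(M_i \wedge X)_f,\]
compatible as $i$ varies. Their adjoints form a map of towers in $\Spt_G$,
\[\varphi_i \colon F \wedge M_i \wedge X \longrightarrow
\Map(G, (M_i \wedge X)_f).\]

\begin{Lem}\label{key}
For $X = E \wedge Z$, each $\varphi_i$ is a weak equivalence.
\end{Lem}

\begin{proof}
On homotopy groups, $\varphi_i$ is a map
\[\pi_\ast(F \wedge M_i \wedge E \wedge Z) \longrightarrow
\Map(G, \pi_\ast(M_i \wedge E \wedge Z))\]
that is natural in $Z$. The functor $\Map(G,-)$ on abelian groups is exact and
commutes with direct sums, so both sides are homology theories in $Z$. It is
therefore enough to take $Z = S^0$. In that case (i) identifies the map with
the isomorphism of Theorem \ref{morava}.
\end{proof}

Now let $X$ be arbitrary, and write
$\Phi(X) = \Phi\{F \wedge M_i \wedge X\}$, which is an exact functor of $X$.
The maps $S^0 \to F^G$ and $S^0 \to M_i$ give a natural map
\[\eta_X \colon X \longrightarrow \holim_i \, (F \wedge M_i \wedge X)^G
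\longrightarrow \Phi(X).\]

\begin{Thm}\label{localization}
For every spectrum $X$ and each of the three choices of $\Phi$, the map
$\eta_X$ is a $K(n)$-localization.
\end{Thm}

\begin{proof}
Let $\mathcal{T}$ be the class of spectra $X$ for which $\eta_X$ is a
$K(n)$-localization. In other words, $\Phi(X)$ is to be $K(n)$-local and the
cofiber of $\eta_X$ is to be $K(n)$-acyclic. Both of these spectra are exact
functors of $X$, so $\mathcal{T}$ is thick.

The class $\mathcal{T}$ contains every $X = E \wedge Z$. Indeed, the action of
$E$ on $X$ is unital, so the restriction of $\varphi_i$ to $X$ is the canonical
map $X \to (M_i \wedge X)_f$ followed by the inclusion of the constant
functions. Hence the square
\[\xymatrix@C=3em{
X \ar[r]^-{\eta_X} \ar[d] &
\Phi\{F \wedge M_i \wedge X\} \ar[d]^{\Phi\{\varphi_i\}} \\
\holim_i \, (M_i \wedge X)_f \ar[r] &
\Phi\{\Map(G, (M_i \wedge X)_f)\}
}\]
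commutes. The bottom map is a weak equivalence by Lemma \ref{coinduced}, and
the right-hand map is one by Lemma \ref{key}. The $E$-module $X$ is $E$-local,
so the left-hand map is a $K(n)$-localization by (ii). Thus $\eta_X$ is one
too.

The class $\mathcal{T}$ also contains every $E$-acyclic spectrum $X$, since
such an $X$ is $K(n)$-acyclic and has $\Phi(X) \simeq \ast$ by (i).

Finally, let $X$ be any spectrum. By Theorem \ref{HR}, $L_n S^0 \wedge X$ lies
in the thick subcategory generated by the spectra $E \wedge Z \wedge X$, and
hence in $\mathcal{T}$. The fiber of $X \to L_n S^0 \wedge X$ is $E$-acyclic,
so it lies in $\mathcal{T}$ as well. Therefore $X \in \mathcal{T}$.
\end{proof}

With the last choice of $\Phi$, Theorem \ref{localization} says that
$\HH(\C(X)) \simeq L_{K(n)}(X)$. The descent spectral sequence (\ref{dss}) of
$Y = \C(X)$ thus takes the form
\[E_2^{s,t} = H^s_c(G; \pi_t(\C(X))) \Longrightarrow \pi_{t-s}(L_{K(n)}(X)),\]
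which proves Theorem \ref{main}. The other two choices of $\Phi(X)$ are
$(L_{K(n)}(E \wedge X))^{hG}$ and $\C(X)^{hG}$, so we have also proved
(\ref{equivs}).

\section{The proof of Theorem \ref{strong}}\label{sec:strong}

Let $T_s(X)$ be the homotopy limit of $\Map(G^\bullet, \C(X)_{fG})$ over
$\Delta_{\leq s}$, with $T_s(X) = \ast$ for $s < 0$. Let $D^s = D^s(X)$ be the
graded homotopy group of the fiber of $\HH(\C(X)) \to T_{s-1}(X)$. With the
internal degree suppressed, our spectral sequence comes from the exact couple
\[\cdots \longrightarrow D^{s+1} \xrightarrow{\,\rho\,} D^s
\xrightarrow{\,j\,} E_1^s \xrightarrow{\,k\,} D^{s+1} \longrightarrow \cdots.\]
We have $D^s = \pi_\ast(L_{K(n)}(X))$ for $s \leq 0$, and $\lim_s D^s = 0$
because the homotopy limit of the fibers is contractible. Each functor $D^s$
takes cofiber sequences to long exact sequences, and by (i) it takes
$E$-equivalences to isomorphisms.

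Say that $X$ has \emph{exponent $d$} if $\rho^d \colon D^{s+d}(X) \to D^s(X)$
is zero for all $s \geq 0$. This property passes to retracts, suspensions and
desuspensions. If $X' \to X \to X''$ is a cofiber sequence in which $X'$ has
exponent $a$ and $X''$ has exponent $b$, then $X$ has exponent $a+b$. Indeed,
for $x \in D^{s+a+b}(X)$, the element $\rho^b(x)$ maps to zero in
$D^{s+a}(X'')$, so it comes from $D^{s+a}(X')$ and is killed by $\rho^a$.

We claim that $X = E \wedge Z$ has exponent $1$. By Lemmas \ref{coinduced} and
\ref{key}, $\pi_t(\C(X))$ is coinduced, so $E_2^s = 0$ for $s > 0$. Let
$s \geq 0$ and $x \in D^{s+1}$. Then $j(x)$ is a $d_1$-cycle, and hence
$j(x) = jk(y)$ for some $y \in E_1^s$. It follows that $x - k(y) = \rho(x')$
for some $x' \in D^{s+2}$, and so $\rho(x) = \rho^2(x')$. Thus the subgroups
$\rho(D^{s+1}) \subset D^s$, for $s \geq 0$, form a tower of surjections. Its
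limit is contained in $\lim_s D^s = 0$, so all these subgroups vanish, as
claimed.

Consequently, the spectra $W$ for which all the $W \wedge X$ have a common
exponent form a thick subcategory that contains every $E \wedge Z$. By Theorem
\ref{HR} it contains $L_n S^0$. Since $X \to L_n S^0 \wedge X$ is an
$E$-equivalence, there is a single $d \geq 1$ that is an exponent for every
$X$.

Now consider the usual formula
\[E_{d+1}^s = k^{-1}\bigl(\rho^d(D^{s+1+d})\bigr) \big/
j\bigl(\ker(\rho^d \colon D^s \to D^{s-d})\bigr), \qquad s \geq 0.\]
The numerator is $\ker(k) = j(D^s)$. The kernel in the denominator equals
$\ker(D^s \to D^0)$: this is clear for $s \leq d$, and for $s \geq d$ both
kernels are all of $D^s$. Writing $\mathrm{Fil}^s$ for the image of $D^s$ in
$D^0 = \pi_\ast(L_{K(n)}(X))$, we obtain
\[E_{d+1}^s \cong \mathrm{Fil}^s / \mathrm{Fil}^{s+1}, \qquad
\mathrm{Fil}^d = 0.\]
Hence $E_{d+1}^s = 0$ for $s \geq d$, and $E_{d+1} = E_\infty$ is the
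associated graded of a finite filtration of the abutment. This proves Theorem
\ref{strong}.

\end{document}
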